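\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{The difference $L$ operator for $C^{(1)}_n$\\ by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuniba, Okado, Suzuki and Yamada
that the coefficients of their difference operator $L(u)$ are the
fundamental $q$-characters of $U_q(C^{(1)}_n)$.
The factors of $L(u)$ are multiplied from the middle outwards,
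and a four-term identity determines all the coefficients at each step.
No bijection of tableaux is needed.
The canceling tableau sums and the agreement of the two factorizations
of $L(u)$ follow as corollaries.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we give a new proof of the main theorem of
Kuniba, Okado, Suzuki and Yamada \cite[Theorem 2.5]{KOSY}.
It concerns a factorized difference operator $L(u)$ of order $2n+2$
attached to the quantum affine algebra $U_q(C^{(1)}_n)$, and it makes
two assertions:

\vskip0.2cm
\noindent
$\bullet$ Up to signs and shifts, the coefficients in degrees $1,\ldots,n$
are the fundamental $q$-characters.

\noindent
$\bullet$ The middle coefficient vanishes, and the upper half of $L(u)$
repeats the lower half in reverse order, shifted and with the opposite sign.
\vskip0.2cm

For the general theory of $q$-characters, see \cite{FR2,FM}.
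The fundamental ones of type $C^{(1)}_n$ are sums over admissible
one-column tableaux. This formula goes back to \cite{KS,FR1},
and other descriptions are given in \cite{CM,J}.
It is the starting point of \cite{KOSY}, so the theorem is an explicit
identity of difference operators with Laurent polynomial coefficients.
The difficulty is that one factor of $L(u)$ contributes terms
of the wrong sign, all of which must cancel.

The original proof has two parts.
The symmetry of the coefficients is obtained by comparing two
factorizations of $L(u)$.
The cancellation is proved in \cite[Appendix A]{KOSY} by a
weight-preserving bijection from the negative terms to the
non-admissible columns.
That bijection is an iterated rewriting which passes through
tableaux with repeated letters. One has to classify the intermediate
tableaux, locate the step at which the rewriting stops, and construct the inverse.
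Nakai and Nakanishi \cite{NN1,NN2} later treated the Jacobi--Trudi
determinants of these coefficients for skew diagrams.
Their general result uses lattice paths, two involutions and a folding map.
One can also approach the coefficients through representation theory,
by the Frenkel--Mukhin description of the common kernel of the screening
operators \cite{FM}. Zeitlin \cite{Z} has recently applied this method
to the $q$-Miura transformation in all types.

Our proof is an induction on the rank.
We introduce maps $\Delta_r$ which subtract from an operator its
mirror image about degree $r$.
Multiplication by the next pair of factors of $L(u)$ intertwines
$\Delta_r$ with $\Delta_{r+1}$, as one sees by expanding a product into
four terms. The non-admissible columns created in this step all have length
$r+1$, so $\Delta_{r+1}$ kills them.
This proves both assertions at once.
The only property of the variables that we use is a quadratic relation
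from \cite[Lemma A.1]{KOSY}, which is checked directly
in Lemma \ref{lem:exchange}.
The idea of applying it to blocks of repeated letters is present in the bijection
of \cite{KOSY}, and \cite[Section 2.1]{NN2} notes that it implies the
symmetry of the coefficients.
We have not found the intertwining identity or the resulting induction
in the literature. Their commutative specialization is classical;
see Remark \ref{rem:classical}.

Section \ref{sec:L} contains the theorem and its whole proof, which
quotes no other result.
In Section \ref{sec:factor} we recover the two first order
factorizations of $L(u)$ and the canceling tableau sums.
Appendix \ref{app:q} adds the standard verification, based on \cite{FM},
that the tableau sums are $q$-characters. This fact is taken as known in
\cite{KOSY}, and it is not used in Sections \ref{sec:L} and \ref{sec:factor}.

\section{\mathversion{bold}$L(u)$ and admissible columns}\label{sec:L}

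Fix $n\ge 1$, and put $N=2n+2$ and
$\cY=\Z[Y_c(u)^{\pm1}]_{1\le c\le n,\,u\in\C}$.
With the convention $Y_0(u)=Y_{-1}(u)=1$, define
\begin{equation}\label{eq:z}
z_c(u)=\frac{Y_c(u+\frac c2)}{Y_{c-1}(u+\frac{c+1}2)},\qquad
z_{\bar c}(u)=\frac{Y_{c-1}(u+\frac{2n-c+3}2)}{Y_c(u+\frac{2n-c+4}2)}
\qquad 0\le c\le n.
\end{equation}
In particular $z_0(u)=z_{\bar 0}(u)=1$.

A \emph{column} of length $a\ge0$ is a sequence $i_1\prec\cdots\prec i_a$
in the alphabet
$1\prec\cdots\prec n\prec\bar n\prec\cdots\prec\bar1$.
It is \emph{admissible} if
\begin{equation}\label{eq:adm}
i_k=c \text{ and } i_l=\bar c \quad\Longrightarrow\quad n+k-l\ge c.
\end{equation}
In words, the segment from $c$ to $\bar c$, ends included,
has at most $n+1-c$ letters.
The fundamental $q$-characters $T^{(a)}_1(u)$, $1\le a\le n$, are given by
\begin{equation}\label{eq:T}
T^{(a)}_1\Bigl(u+\frac a2\Bigr)=\sum\ \prod_{k=1}^a z_{i_k}(u+a-k),
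\end{equation}
summed over the admissible columns of length $a$.
The empty column gives $T^{(0)}_1(u)=1$.

We work in the ring $\cY[D]$ with $Df(u)=f(u+1)D$.
An element of $\cY D^k$ is said to have \emph{degree} $k$, and a sum of
elements of degrees $\le k$ has \emph{order at most} $k$.
The $L$ operator is
\begin{equation}\label{eq:L}
\begin{split}
L(u)=-&\bigl(1-z_{\bar1}(u)D\bigr)\cdots\bigl(1-z_{\bar n}(u)D\bigr)
\bigl(1-z_{\bar n}(u)z_n(u+1)D^2\bigr)\\
&\times\bigl(1-z_n(u)D\bigr)\cdots\bigl(1-z_1(u)D\bigr).
\end{split}
\end{equation}
In \cite{KOSY} it is also written in two ways as a product of
$N$ first order factors. We check in Proposition \ref{pr:factor}
that both products equal (\ref{eq:L}).

To number the factors from the middle outwards, set
\[
A_r=-z_{n+1-r}(u)D,\qquad B_r=-z_{\ol{n+1-r}}(u)D\qquad 1\le r\le n+1,
\]
and
\begin{equation}\label{eq:M}
M_0=1-B_1A_1,\qquad M_r=(1+B_r)M_{r-1}(1+A_r)\qquad 1\le r\le n.
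\end{equation}
Then $L(u)=-M_n$ and $A_{n+1}=B_{n+1}=-D$.

\begin{lemma}\label{lem:exchange}
If $1\le r\le n$ and $X$ has degree $r$, then
$B_rXA_r=B_{r+1}XA_{r+1}$.
\end{lemma}

\begin{proof}
Put $c=n+1-r$ and $v=u+\frac{2n-c+3}2$.
The two sides are $DXD$ multiplied on the left by
\begin{align*}
z_{\bar c}(u)z_c(u+r+1)
&=\frac{Y_{c-1}(v)}{Y_c(v+\frac12)}\cdot\frac{Y_c(v+\frac12)}{Y_{c-1}(v+1)},\\
z_{\ol{c-1}}(u)z_{c-1}(u+r+1)
&=\frac{Y_{c-2}(v+\frac12)}{Y_{c-1}(v+1)}\cdot\frac{Y_{c-1}(v)}{Y_{c-2}(v+\frac12)}
\end{align*}
respectively, and these are equal.
\end{proof}

For $1\le r\le n+1$, define an additive map $\Delta_r$
on the operators of order at most $r$ by
\begin{equation}\label{eq:Delta}
\Delta_r(X)=X-B_r^{\,r-k}XA_r^{\,r-k}\qquad\text{if $X$ has degree $k\le r$}.
\end{equation}
The subtracted term has degree $2r-k$, and $\Delta_r$ vanishes in degree $r$.

\begin{lemma}[Intertwining identity]\label{lem:key}
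If $1\le r\le n$ and $X$ has order at most $r-1$, then
\[
(1+B_r)\,\Delta_r(X)\,(1+A_r)=\Delta_{r+1}\bigl((1+B_r)X(1+A_r)\bigr).
\]
\end{lemma}

\begin{proof}
Write $A=A_r$ and $B=B_r$.
Let $W$ have degree $r+1-m$, where $m\ge0$.
In the product $B^mWA^m$, the $i$th $B$ and the $i$th $A$,
both counted from the left, enclose an operator of degree
$(m-i)+(r+1-m)+(i-1)=r$.
By Lemma \ref{lem:exchange} we may replace these pairs, one at a time,
by $B_{r+1}$ and $A_{r+1}$. Hence
\[
\Delta_{r+1}(W)=W-B^mWA^m.
\]
By additivity we may assume that $X$ has degree $r-j$ with $j\ge1$.
For $W=X,\ BX,\ XA,\ BXA$ we have $m=j+1,\ j,\ j,\ j-1$.
The four $W$'s add up to $(1+B)X(1+A)$, and the four subtracted terms add up to
\[
B^{j+1}XA^{j+1}+B^{j+1}XA^{j}+B^{j}XA^{j+1}+B^{j}XA^{j}
=(1+B)B^jXA^j(1+A).
\]
Since $\Delta_r(X)=X-B^jXA^j$, the lemma follows.
\end{proof}

For $0\le r\le n$, let $\cT_r$ be the set of admissible columns,
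of any length, that use only letters $c,\bar c$ with $c\ge n+1-r$.
Thus $\cT_0$ consists of the empty column, and $\cT_n$ of all the admissible
columns. Put
\begin{equation}\label{eq:E}
E_r=\sum_{(i_1,\ldots,i_a)\in\cT_r}
\bigl(-z_{i_a}(u)D\bigr)\cdots\bigl(-z_{i_1}(u)D\bigr).
\end{equation}

\begin{proposition}\label{pr:main}
For $0\le r\le n$, the columns in $\cT_r$ have length at most $r$, and
$M_r=\Delta_{r+1}(E_r)$.
\end{proposition}

\begin{proof}
For $r=0$ we have $E_0=1$ and $\Delta_1(1)=1-B_1A_1=M_0$.
Let $r\ge1$, assume the statement for $r-1$, and put $c=n+1-r$.
A column in $\cT_r$ is uniquely of one of the forms
\[
t,\qquad (c,t),\qquad (t,\bar c),\qquad (c,t,\bar c)
\qquad\text{with } t\in\cT_{r-1}.
\]
The first three are always admissible and have length at most $r$.
The fourth has length at most $r+1$, and by (\ref{eq:adm}) it is admissible
exactly when its length is at most $r$.
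This proves the first claim, and shows that $E_r$ differs from
$(1+B_r)E_{r-1}(1+A_r)$ only in degree $r+1$, where $\Delta_{r+1}$ vanishes.
By Lemma \ref{lem:key},
\begin{align*}
\Delta_{r+1}(E_r)&=\Delta_{r+1}\bigl((1+B_r)E_{r-1}(1+A_r)\bigr)\\
&=(1+B_r)\,\Delta_r(E_{r-1})\,(1+A_r)=M_r.\qedhere
\end{align*}
\end{proof}

The case $r=n$ is the theorem of Kuniba, Okado, Suzuki and Yamada.

\begin{theorem}\label{th:main}
\[
L(u)=\sum_{i=n+2}^{N}(-1)^iT^{(N-i)}_1\Bigl(u+\frac i2\Bigr)D^i
-\sum_{i=0}^{n}(-1)^iT^{(i)}_1\Bigl(u+\frac i2\Bigr)D^i.
\]
\end{theorem}

\begin{proof}
Moving the $D$'s to the right in (\ref{eq:E}) and using (\ref{eq:T}), we get
$E_n=\sum_{a=0}^n(-1)^aT^{(a)}_1(u+\frac a2)D^a$.
Since $A_{n+1}=B_{n+1}=-D$,
\[
\Delta_{n+1}\Bigl(T^{(a)}_1\bigl(u+\tfrac a2\bigr)D^a\Bigr)
=T^{(a)}_1\bigl(u+\tfrac a2\bigr)D^a
-T^{(a)}_1\bigl(u+\tfrac{N-a}2\bigr)D^{N-a}.
\]
As $N$ is even, $L(u)=-M_n=-\Delta_{n+1}(E_n)$ is the stated formula.
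\end{proof}

\begin{example}
Let $n=2$. The first step discards $B_1A_1$, which is the column $(2,\bar2)$,
and leaves $E_1=1+A_1+B_1$.
The second step discards $B_2(A_1+B_1)A_2$, that is, the columns
$(1,2,\bar1)$ and $(1,\bar2,\bar1)$. It leaves
\begin{align*}
E_2=1&+(A_2+A_1+B_1+B_2)\\
&+(A_1A_2+B_1A_2+B_2A_2+B_2A_1+B_2B_1).
\end{align*}
The two brackets give the four monomials of $T^{(1)}_1$ and
the five monomials of $T^{(2)}_1$.
\end{example}

\begin{remark}\label{rem:classical}
Suppose the $Y_c$ do not depend on $u$, so that $z_{\bar c}=z_c^{-1}$
and $s=-D$ is central.
Then $\Delta_r(s^k)=s^k-s^{2r-k}$ is the Weyl numerator of an $SL_2$
character, up to the factor $-s^r$.
Theorem \ref{th:main} becomes the classical identity
\[
(1-s^2)\prod_{c=1}^n(1+sz_c)(1+sz_c^{-1})=\sum_{a=0}^n\chi_a\,(s^a-s^{N-a}),
\]
where $\chi_0=1$ and $\chi_1,\ldots,\chi_n$ are the fundamental characters of
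$Sp_{2n}$. This is the character form of skew Howe duality for
$(Sp_{2n},SL_2)$ \cite{H}.
The induction becomes the familiar reflection principle for walks on a half-line.
Lemma \ref{lem:key} shows that the reflection survives when the shifts
are restored.
\end{remark}

\section{\mathversion{bold}First order factorizations of $L(u)$}
\label{sec:factor}

Following \cite{KOSY}, embed $\cY$ in the Laurent polynomial ring in
the Baxter functions $Q_c(u)$ by $Y_c(u)=Q_c(u-d_c)/Q_c(u+d_c)$,
where $d_c=\frac12$ for $c<n$ and $d_n=1$. Put
\begin{gather*}
x_c(u)=z_c(u),\qquad x_{N+1-c}(u)=z_{\bar c}(u)\qquad 1\le c\le n,\\
x_{n+1}(u)=-x_{n+2}(u)
=\frac{Q_n(u+\frac n2)Q_n(u+\frac n2+2)}{Q_n(u+\frac n2+1)^2}.
\end{gather*}
If we set $T^{(n+1)}_1=0$ and $T^{(N-a)}_1=-T^{(a)}_1$ for $0\le a\le n$,
Theorem \ref{th:main} takes the form
\begin{equation}\label{eq:LT}
L(u)=-\sum_{a=0}^NT^{(a)}_1\Bigl(u+\frac a2\Bigr)(-D)^a.
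\end{equation}
The next statement gives the two products by which $L(u)$ is defined in
\cite{KOSY}, together with \cite[Proposition 2.4]{KOSY}.

\begin{proposition}[Factorizations and canceling tableau sums]\label{pr:factor}
We have
\begin{align}
L(u)&=-\bigl(1-x_N(u)D\bigr)\cdots\bigl(1-x_2(u)D\bigr)\bigl(1-x_1(u)D\bigr)
\label{eq:f1}\\
&=\bigl(x_1(u+n)-D\bigr)\bigl(x_2(u+n-1)-D\bigr)\cdots
\bigl(x_N(u-n-1)-D\bigr),\label{eq:f2}
\end{align}
and, for $0\le a\le N$,
\begin{equation}\label{eq:cancel}
T^{(a)}_1\Bigl(u+\frac a2\Bigr)
=\sum_{1\le i_1<\cdots<i_a\le N}\ \prod_{k=1}^ax_{i_k}(u+a-k).
\end{equation}
\end{proposition}

\begin{proof}
The two middle factors of (\ref{eq:f1}) multiply to
$1-x_{n+1}(u)x_{n+1}(u+1)D^2$. With $v=u+\frac n2$,
\[
x_{n+1}(u)x_{n+1}(u+1)=\frac{Q_n(v)Q_n(v+3)}{Q_n(v+1)Q_n(v+2)}
=\frac{Y_n(v+1)}{Y_n(v+2)}=z_{\bar n}(u)z_n(u+1).
\]
So (\ref{eq:f1}) is the same as (\ref{eq:L}).
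Expanding it and comparing with (\ref{eq:LT}) gives (\ref{eq:cancel}).

In (\ref{eq:f2}), choose $x_i(u+n+1-i)$ from the factors
$i_1<\cdots<i_a$ and $-D$ from the others.
There are $i_k-k$ copies of $-D$ to the left of $x_{i_k}$, and they shift its
argument to $u+n+1-k$.
By (\ref{eq:cancel}), the coefficient of $(-D)^{N-a}$ is therefore
$T^{(a)}_1(u+\frac{N-a}2)=-T^{(N-a)}_1(u+\frac{N-a}2)$,
as in (\ref{eq:LT}).
\end{proof}

\appendix
\section{\mathversion{bold}Tableau sums as $q$-characters}\label{app:q}

We verify that (\ref{eq:T}) is the $q$-character of the fundamental
representation with highest weight monomial $Y_a(u)$.
The method is that of \cite{FM}, and the grouping of the factors of $L(u)$
follows \cite[Proposition 2.3]{KOSY}.

Let $n\ge2$ and let $q$ be generic.
In the normalization of \cite{FM}, $Y_c(v)$ stands for $Y_{c,q^{2v}}$.
All the arguments in $T^{(a)}_1(u)$ lie in $u+\frac12\Z$,
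on which $v\mapsto q^{2v}$ is injective. Put
\begin{align*}
k_c(v)&=Y_c(v)+\frac{Y_{c-1}(v+\frac12)Y_{c+1}(v+\frac12)}{Y_c(v+1)}
\qquad 1\le c<n,\\
k_n(v)&=Y_n(v)+\frac{Y_{n-1}(v+\frac12)Y_{n-1}(v+\frac32)}{Y_n(v+2)}.
\end{align*}
Let $\cK_c$ be the ring generated by all $k_c(v)$ and all $Y_b(v)^{\pm1}$
with $b\ne c$. It is the kernel of the $c$th screening operator.
A monomial is \emph{dominant} if it has no negative exponent.
We use the following result of Frenkel and Mukhin
\cite[Corollary 4.5, Section 5 and Lemma 6.17]{FM}:
\begin{quote}
The $q$-character of the fundamental representation with highest weight
monomial $Y_a(u)$ is the unique element of $\bigcap_c\cK_c$ whose only
dominant monomial is $Y_a(u)$, with coefficient $1$.
\end{quote}

\begin{lemma}
For $1\le a\le n$, the sum $T^{(a)}_1(u)$ lies in $\bigcap_c\cK_c$, and its only
dominant monomial is $Y_a(u)$, with coefficient $1$.
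\end{lemma}

\begin{proof}
Each $\cK_c$ is stable under shifts of $u$.
By Theorem \ref{th:main}, the first claim follows if $L(u)$ is a product of
elements of $\cK_c[D]$.
For $c<n$, the factors of (\ref{eq:L}) involving $Y_c$ form two adjacent pairs,
\[
\bigl(1-z_{c+1}(u)D\bigr)\bigl(1-z_c(u)D\bigr),\qquad
\bigl(1-z_{\bar c}(u)D\bigr)\bigl(1-z_{\ol{c+1}}(u)D\bigr).
\]
Their coefficients of $D^2$ are free of $Y_c$. Their coefficients of $-D$ are
$k_c(v)/Y_{c-1}(v+\frac12)$ at $v=u+\frac c2$, and
$k_c(v)/Y_{c+1}(v+\frac12)$ at $v=u+n+1-\frac c2$, respectively.
The factors involving $Y_n$ multiply to $M_1=\Delta_2(1+A_1+B_1)$.
This lies in $\cK_n[D]$, because $A_2$ and $B_2$ are free of $Y_n$ and
$z_n(u)+z_{\bar n}(u)=k_n(u+\frac n2)/Y_{n-1}(u+\frac{n+1}2)$.

For the second claim, put $w=u+\frac a2$ and suppose that the monomial
$\prod_kz_{i_k}(w-k)$ of an admissible column is dominant.
Positive powers of $Y_c$ come only from the letter $c$ and, if $c<n$,
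the letter $\ol{c+1}$.
If the column has a barred letter, let $i_l=\bar c$ be the first one.
Then $\ol{c+1}$ is absent, so the factor $Y_c(w-l+n+2-\frac c2)^{-1}$
must cancel against $Y_c(w-k+\frac c2)$ from a letter $i_k=c$.
This forces $l-k=n+2-c$, contrary to (\ref{eq:adm}).
So there is no barred letter.
The factor $Y_{c-1}^{-1}$ of a letter $c>1$ can then be canceled only by the
letter $c-1$. Hence the column is $(1,2,\ldots,a)$, whose monomial
telescopes to $Y_a(u)$.
\end{proof}

\end{document}
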